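\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\RG}{\mathr{R}\Gamma}
\renewcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CCs}{\underline{\mathbf{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\hhh}{\mathcal{H}}
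\newcommand{\mmm}{\mathcal{M}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\qqq}{\mathcal{Q}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\GGG}{\mathfrak{g}}
\newcommand{\HHH}{\mathfrak{h}}
\newcommand{\lra}{\longrightarrow}

\title{Hochschild cohomology of singular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kaledin's degeneration theorem to families of dg categories with singular fibers. Consider a smooth and proper dg category which is linear over a smooth projective complex variety, and which satisfies a Bertini type condition. We show that the spectral sequence from relative Hochschild cohomology to relative cyclic cohomology degenerates over every affine open subset of the base, although its homological counterpart need not degenerate. This is a noncommutative version of Saito's strictness theorem. The proof compares the family with its products with high powers of an abelian scheme, and uses neither Hodge modules nor a geometric realization of the category. As an application, the relative Hochschild complex of a Calabi-Yau family is a homotopy abelian dg Lie algebra, so that its deformations are unobstructed, also across the singular fibers.
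\end{abstract}

\maketitle

\section{Introduction}

The Hochschild complex governs the deformations of algebras, and more generally of ringed spaces and abelian categories \cite{LVdB}. For smooth and proper dg categories in characteristic zero, the main tool for controlling it comes from Hodge theory. By a theorem of Kaledin \cite{kaledin, mathew}, conjectured by Kontsevich and Soibelman \cite{KS}, the Hodge-to-de Rham spectral sequence of such a category degenerates. In the Calabi-Yau case it follows that the Hochschild complex is homotopy abelian, which is the noncommutative Bogomolov-Tian-Todorov theorem \cite{KKP, iwanari}.

A second tool is localization. In \cite{lowen}, Lowen cuts Hochschild complexes into pieces by means of covers and supports, with the deformation theory of schemes and the study of singular situations as the intended applications. The two tools do not combine well. Let $\ccc$ be a smooth and proper dg category which is linear over a projective variety $S$. Over an affine open $U = \Spec R$ it is described by a dg $R$-algebra $A$, and there are two ways to look at this piece:
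\begin{enumerate}
\item Over the ground field, $A$ is smooth but in general not proper.
\item Over $R$, $A$ is proper, but it is not smooth if the family has singular fibers.
\end{enumerate}
In both cases the Hodge-to-de Rham spectral sequence can fail to degenerate, already for a double cover of the affine line (Example \ref{exdouble}).

The aim of this paper is to show that degeneration does survive localization, provided that we pass to \emph{cohomology relative to $R$}. Put $A^{\vee} = \RHom_R(A,R)$, and let $HC^{\ast}(A/R)$ be the $R$-linear cyclic cohomology of $A$. We call $\ccc$ \emph{constructible} if it stays smooth after every base change which is transversal to a suitable finite collection of subvarieties of $S$ (Definition \ref{defcons}). Our main result is the following (Theorem \ref{thmmain}).

\begin{theorem}\label{thmintro}
Let $S$ be a smooth projective complex variety, and let $\ccc$ be a constructible $S$-linear dg category which is smooth and proper over $\mathbb{C}$. Let $A$ be a dg algebra describing $\ccc$ over an affine open $\Spec R \subseteq S$. Then Connes' long exact sequence breaks up into short exact sequences
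$$0 \lra HC^{n-2}(A/R) \lra HC^n(A/R) \lra HH^n(A/R, A^{\vee}) \lra 0.$$
\end{theorem}

Nothing is assumed about the singularities of the individual fibers. If $S$ is a curve, constructibility holds as soon as the family is smooth over a dense open subset. If $S$ is a subvariety of a fine moduli space of abelian varieties, the hypothesis is not needed at all (Corollary \ref{corunc}). By local duality, the theorem also says that relative Hochschild homology \emph{with support in a point} degenerates (Corollary \ref{corsupp}).

In \S \ref{pardef} we draw the consequence for deformation theory (Theorem \ref{thmbtt}).

\begin{theorem}\label{thmintrobtt}
In the situation of Theorem \ref{thmintro}, suppose that $A^{\vee}$ is isomorphic to a shift of $A$ as an $R$-linear bimodule. Then the $R$-linear Hochschild cochain complex of $A$ is a homotopy abelian dg Lie algebra. In particular, its Maurer-Cartan functor is unobstructed.
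\end{theorem}

This applies to arbitrary Calabi-Yau fibrations with smooth projective total space, where it covers the noncommutative deformations along with the commutative ones. It also applies to noncommutative crepant resolutions of isolated singularities (\S \ref{parex}).

For $S$ a point, the two theorems are the results of \cite{kaledin} and \cite{iwanari}, and Kaledin's theorem is an input of our proof. For $\ccc = \Perf(X)$, Theorem \ref{thmintro} corresponds to Saito's theorem that the filtered direct image of $\omega_X$ is strict \cite[Th\'eor\`eme 5.3.1]{saito}, see Remark \ref{remsaito}. Saito's proof runs through polarizations and nearby cycles, which are not available for an abstract dg category. The closest predecessor of Theorem \ref{thmintrobtt} with singular fibers that we know is the theorem of Katzarkov, Kontsevich and Pantev on commutative deformations of Landau-Ginzburg models \cite{KKP2}.

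Let us explain the proof. Suppose $S$ carries an abelian scheme $Y$ with ample Hodge line bundle $\lambda$, and let $Y^m$ be its $m$-th fiber power. The category $\ccc_{Y^m}$ is again smooth and proper. In \S \ref{partwist}, we map the relative Hochschild cohomology of $\ccc$, twisted by $\lambda^m$, to the dual of the absolute Hochschild homology of $\ccc_{Y^m}$. The main observation is that, at a point where $Y$ varies maximally, this map is injective in a range of degrees which grows with $m$. Thus one and the same parameter provides the positivity needed to turn a local failure of degeneration into a global one, and the room needed to detect it in $\ccc_{Y^m}$, where Kaledin's theorem excludes it. In \S \ref{pardeg}, constructibility allows us to create such an abelian scheme on a finite cover of an arbitrary base.

The strategy of deducing a statement on direct images from absolute degeneration on an auxiliary variety and Serre vanishing goes back to Koll\'ar \cite{kollar}, and the use of fiber powers to Viehweg \cite{viehweg}. The local computation in \S \ref{parlocal} is inspired by the Eichler-Shimura description of the cohomology of Kuga-Sato varieties, and by the Koszul duality between loop spaces and $D$-modules \cite{BN}. The passage from degeneration to unobstructedness follows the period map method of \cite{FM, IM, iwanari}.

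Two restrictions remain. We have not been able to decide whether every smooth and proper $S$-linear category is constructible. Also, our method is global, and says nothing about a family over an affine base which has no smooth and proper extension.

\section{Categories over a base}\label{parcat}

In this section we fix our conventions on dg categories over a variety, and we introduce constructibility. Throughout, $k = \mathbb{C}$, complexes are graded cohomologically, and tensor products and duals are derived. The letters $S$ and $S'$ denote smooth quasi-projective varieties.

\subsection{Linear categories}\label{parlin}
Dg categories are considered up to Morita equivalence, and are assumed to have a split generator. An \emph{$S$-linear category} $\ccc$ is a module over $\Perf(S)$ in the symmetric monoidal $\infty$-category of small dg categories up to Morita equivalence. For $\nu: S' \lra S$ we put
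$$\ccc_{S'} = \ccc \otimes_{\Perf(S)} \Perf(S').$$
For $\ccc = \Perf(X)$, this is the category of perfect complexes on the derived fiber product \cite{BFN}. If $U = \Spec R \subseteq S$ is an affine open, a generator of $\ccc$ yields one of $\ccc_U$. Hence $\ccc_U \cong \Perf(A)$ for a cofibrant dg $R$-algebra $A$, which we call a \emph{model} of $\ccc$ over $U$.

Objects $E, F \in \ccc$ have a mapping complex $\mathcal{H}om_S(E,F) \in D_{\mathrm{qc}}(S)$. Suppose that $S$ is projective and that $\ccc$ is proper over $k$. Then $\RG(S, \mathcal{H}om_S(E,F) \otimes G)$ has finite dimensional total cohomology for every perfect $G$. Since $\Perf(S)$ is smooth, $\mathcal{H}om_S(E,F)$ is perfect \cite{TV}. Consequently every model $A$ is perfect over $R$, and by the projection formula $\ccc_{S'}$ is proper over $k$ whenever $S'$ is projective.

\subsection{Smoothness}
Unless a base is mentioned, smoothness refers to $k$. We say that $\ccc$ is \emph{smooth over $S$} if every model $A$ is perfect over $A \otimes_R A\op$.

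\begin{lemma}\label{lemsmooth}
Let $\ccc$ be $S$-linear and let $\nu: S' \lra S$ be a morphism.
\begin{enumerate}
\item Smoothness of $\ccc$ passes to open subsets of $S$, and can be checked on an open cover.
\item If $\ccc$ and $\nu$ are smooth, then so is $\ccc_{S'}$.
\item If $\ccc$ is smooth over $S$, then $\ccc_{S'}$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The category $\ccc \otimes_k \ccc\op$ is linear over $S \times S$. Compactness of a module over it is preserved by restriction to an open subset, and by the Mayer-Vietoris triangle it can be tested on a finite open cover. The diagonal bimodule vanishes off the diagonal of $S$, and on $U \times U$ it is the diagonal bimodule of $\ccc_U$.

For the other claims we may thus assume that $\nu$ is given by $R \lra R'$. Put $A' = A \otimes_R R'$.

(2) Extending scalars from $R \otimes_k R$ to $R' \otimes_k R'$ shows that $A \otimes_R (R' \otimes_R R')$ is a perfect $A'$-bimodule. Since $R'$ is perfect over $R' \otimes_R R'$, the bimodule $A'$ is perfect as well.

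(3) Here $A'$ is perfect over $A' \otimes_{R'} {A'}\op$. The latter is perfect over $A' \otimes_k {A'}\op$, because $R'$ is perfect over $R' \otimes_k R'$.
\end{proof}

\subsection{Constructible categories}
A morphism $\nu: S' \lra S$ is \emph{transversal} to a smooth locally closed subvariety $Z \subseteq S$ if $d\nu(T_yS') + T_{\nu(y)}Z = T_{\nu(y)}S$ for all $y \in \nu^{-1}(Z)$.

\begin{definition}\label{defcons}
An $S$-linear category $\ccc$ is \emph{constructible} if there are finitely many smooth locally closed subvarieties $Z_{\alpha} \subseteq S$ such that $\ccc_{S'}$ is smooth for every $S' \lra S$ which is transversal to all $Z_{\alpha}$.
\end{definition}

\begin{proposition}\label{propcons}
The following categories are constructible:
\begin{enumerate}
\item Categories which are smooth over $S$.
\item $\Perf(X)$ for a morphism $f: X \lra S$ from a smooth variety, as well as its $S$-linear semiorthogonal components.
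\item Smooth categories which are constructible over the complement of a finite subset $F \subseteq S$.
\end{enumerate}
In particular, a smooth category over a curve is constructible if it is smooth over a dense open subset of that curve.
\end{proposition}

\begin{proof}
(1) is Lemma \ref{lemsmooth} (3).

(2) By generic smoothness, $X$ is a finite union of smooth locally closed subvarieties $X_{\alpha}$, each of which is smooth over a smooth locally closed $Z_{\alpha} \subseteq S$. A morphism which is transversal to all $Z_{\alpha}$ is transversal to $f$, so the derived fiber product is a smooth variety. Further, $S$-linear semiorthogonal decompositions are stable under base change, and the components of a smooth category are smooth.

(3) Add the points of $F$ to the subvarieties chosen for $S \setminus F$. A morphism $\nu$ which is transversal to this collection is smooth near $\nu^{-1}(F)$. We conclude by Lemma \ref{lemsmooth} (1) and (2).
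\end{proof}

\section{Relative Hochschild complexes}\label{parhoch}

To an $S$-linear category we associate two sheaves of Hochschild chain complexes, an absolute and a relative one. The relative one is unbounded in the presence of singular fibers. In this section we approximate it by perfect complexes built from the absolute one, and we define the cyclic cohomology sheaves which occur in Theorem \ref{thmintro}.

\subsection{Two sheaves of Hochschild complexes}\label{partwo}
We write $\CC(A/R)$ for the Hochschild chain complex of $A$ over $R$, with its circle action. We will use the following standard facts, see \cite{keller, BN, mathew} and, for descent, \cite[Appendix A]{CMNN}.
\begin{enumerate}
\item[(H1)] $\CC(-/R)$ is Morita invariant, symmetric monoidal and compatible with base change in $R$. Put $\Lambda = \CC(R/k)$. For dg $R$-algebras $A$ and $A'$ there are natural equivariant isomorphisms
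$$\CC(A \otimes_R A'/k) \cong \CC(A/k) \otimes_{\Lambda} \CC(A'/k), \qquad \CC(A/R) \cong \CC(A/k) \otimes_{\Lambda} R.$$
\item[(H2)] For an $S$-linear category $\ccc$, the complexes $\CC(A/k)$ and $\CC(A/R)$ of its models glue to complexes $\CCs(\ccc/k)$ and $\CCs(\ccc/S)$ in $D_{\mathrm{qc}}(S)$. The circle action is $k$-linear on the first and $\ooo_S$-linear on the second. We have $\RG(S, \CCs(\ccc/k)) \cong \CC(\ccc/k)$, equivariantly.
\item[(H3)] For a smooth variety $X$, there is a multiplicative isomorphism $\CC(\Perf(X)/k) \cong \bigoplus_p \RG(X, \Omega^p_X)[p]$ which is compatible with pullback.
\end{enumerate}

\subsection{Truncated Koszul resolutions}\label{parkoszul}
Suppose $U = \Spec R$ has \'etale coordinates $t_1, \dots, t_d$. By (H3), $\Lambda$ is the exterior algebra over $R$ on the elements $\theta_j = dt_j$ of degree $-1$. The dg algebra
$$K = \Lambda[\sigma_1, \dots, \sigma_d], \qquad |\sigma_j| = -2, \qquad \partial \sigma_j = \theta_j,$$
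is a semifree resolution of the $\Lambda$-module $R$. Let $K_m \subseteq K$ be the submodule of polynomials of degree at most $m$ in the $\sigma_j$.

\begin{lemma}\label{lemkoszul}
\begin{enumerate}
\item If $N$ is a $\Lambda$-module in $D^{\leq a}$, the cone of $N \otimes_{\Lambda} K_m \lra N \otimes_{\Lambda} R$ lies in $D^{\leq a - 2m - 2}$.
\item There is a map of $\Lambda$-modules $K_m \lra K_1^{\otimes_{\Lambda} m}$ which commutes with the augmentations to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient $K/K_m$ has an exhaustive increasing filtration whose graded pieces are sums of copies of $\Lambda[2j]$ with $j > m$.

(2) Let $e$ denote the generator $1$ of $K_1$. Sending $\sigma^{\beta}$ to $e^{m - |\beta|}\sigma^{\beta}$ identifies the dg module $K_m$ with $\mathrm{Sym}^m_{\Lambda}(K_1)$. Now compose with the normalized symmetrization map.
\end{proof}

\subsection{Relative cyclic cohomology}\label{parcyc}
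For a complex $V$ with circle action, the homotopy fixed points $V^{hS^1}$ form a module over $k[u]$ with $|u| = 2$, and there is a triangle
\begin{equation}\label{eqconnes}
V^{hS^1}[-2] \overset{u}{\lra} V^{hS^1} \lra V \lra.
\end{equation}
We say that $V$ \emph{degenerates} if $u$ is injective on $H^{\ast}(V^{hS^1})$. Kaledin's theorem \cite{kaledin} states that for a smooth and proper dg category $\mathcal{D}$ over $k$, the finite dimensional complex $\CC(\mathcal{D}/k)$ degenerates. Its circle action is then trivial, so its $k$-linear dual degenerates too.

From now on until the end of \S \ref{pardeg}, $S$ is projective of dimension $d$, and $\ccc$ is an $S$-linear category which is smooth and proper over $k$. Denoting $\ooo_S$-linear duals by $(-)^{\vee}$, we put
$$\hhh = \CCs(\ccc/S)^{\vee}, \qquad \mmm = \hhh^{hS^1},$$
and we write $\hhh^i$ and $\mmm^i$ for the cohomology sheaves.

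\begin{proposition}\label{propcoh}
The complex $\CCs(\ccc/k)$ is perfect, $\CCs(\ccc/S)$ lies in $D^-_{\mathrm{coh}}(S)$, and $\hhh$ and $\mmm$ lie in $D^+_{\mathrm{coh}}(S)$. The formation of $\hhh$ and $\mmm$ commutes with flat base change.
\end{proposition}

\begin{proof}
A model $A$ is perfect over $A \otimes_k A\op$ and over $R$. Hence $N = \CC(A/k)$ is perfect over $R$, and so is every $N \otimes_{\Lambda} K_m$. The second claim follows from (H1) and Lemma \ref{lemkoszul} (1). Dualizing, we get $\hhh \in D^+_{\mathrm{coh}}(S)$ and its compatibility with flat base change. As $\hhh$ is bounded below, only finitely many terms of the homotopy fixed point spectral sequence contribute to each $\mmm^i$, which gives the claims on $\mmm$.
\end{proof}

For a model $A$ over $U$, we thus have
$$\hhh^n(U) = HH^n(A/R, A^{\vee}), \qquad \mmm^n(U) = HC^n(A/R),$$
and \eqref{eqconnes} gives Connes' long exact sequence. We let $\ttt^i \subseteq \mmm^i$ be the subsheaf of sections killed by a power of $u$. It is coherent, so a single power of $u$ kills it. Theorem \ref{thmintro} says that all $\ttt^i$ vanish.

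\section{Twisting by abelian schemes}\label{partwist}

In this section we assume given an abelian scheme $\pi: Y \lra S$ of relative dimension $g$, with Hodge line bundle
$$\lambda = \det \pi_{\ast}\Omega^1_{Y/S} = (R^g\pi_{\ast}\ooo_Y)^{-1}.$$
We call $Y$ \emph{variable at $x \in S$} if the Kodaira-Spencer map $T_xS \lra H^1(Y_x, T_{Y_x})$ is injective. We compare $\hhh \otimes \lambda^m$ with the absolute Hochschild homology of $\ccc_{Y^m}$, first locally (\S \ref{parlocal}) and then globally (\S \ref{parglobal}).

\subsection{The comparison map}
Let $Y^m$ be the $m$-th fiber power of $Y$ over $S$. By \S \ref{parlin} and Lemma \ref{lemsmooth} (2), the category $\ccc_{Y^m}$ is smooth and proper. We regard it as an $S$-linear category.

For a commutative $R$-algebra $R'$, the augmentation $\CC(R'/R) \lra R'$ is $R$-linear and equivariant for the trivial action on $R'$. Applying this to the affine opens of $Y$ and truncating, we obtain an equivariant $\ooo_S$-linear map
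$$q: \CCs(\Perf(Y)/S)[g] \lra R\pi_{\ast}\ooo_Y[g] \lra \lambda^{-1}.$$
We define $\rho_m$ to be the composition
$$\CCs(\ccc_{Y^m}/k)[mg] \lra \CCs(\ccc/S) \otimes \big(\CCs(\Perf(Y)/S)[g]\big)^{\otimes m} \xrightarrow{1 \otimes q^{\otimes m}} \CCs(\ccc/S) \otimes \lambda^{-m},$$
in which the first arrow is the natural map to $\CCs(\ccc_{Y^m}/S)[mg]$ followed by (H1). This map is equivariant as a map of sheaves of complexes over $k$. If we forget the circle actions it is $\ooo_S$-linear, so it has a dual
$$\rho_m^{\vee}: \hhh \otimes \lambda^m \lra \qqq_m = \big(\CCs(\ccc_{Y^m}/k)[mg]\big)^{\vee}.$$

\subsection{Local injectivity}\label{parlocal}

\begin{proposition}\label{proplocal}
Suppose $Y$ is variable at $x$. There is an integer $a$ such that for all $m \geq 1$ and all $i < 2m + 2 - a$, the map $\rho_m^{\vee}$ is injective on the stalks at $x$ of the $i$-th cohomology sheaves.
\end{proposition}

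\begin{proof}
The sequence $0 \lra \pi^{\ast}\Omega^1_S \lra \Omega^1_Y \lra \Omega^1_{Y/S} \lra 0$ gives an exact sequence
$$R^{g-1}\pi_{\ast}\Omega^1_{Y/S} \overset{\delta}{\lra} \Omega^1_S \otimes R^g\pi_{\ast}\ooo_Y \overset{\mu}{\lra} R^g\pi_{\ast}\Omega^1_Y.$$
Under Serre duality on the fibers, $\delta$ is the transpose of the Kodaira-Spencer map, tensored with $\lambda^{-1}$. It is therefore surjective near $x$, and there $\mu = 0$. Choose an affine neighbourhood $U = \Spec R$ of $x$ with \'etale coordinates, on which $\mu = 0$ and on which $R^g\pi_{\ast}\ooo_Y$ has a generator $e$. We use $e$ to trivialize $\lambda$.

Put $P = \CC(\Perf(Y_U)/k)[g]$. The map $q$ induces a map of $\Lambda$-modules $q_U: P \lra R$. By (H3), $e$ is a class in $H^0(P)$ with $q_U(e) = 1$, and
$$\theta_j e = \mu(dt_j \otimes e) = 0 \quad \text{in } H^{-1}(P).$$
Choosing a cocycle for $e$ and primitives for its products with the $\theta_j$, we obtain a map of $\Lambda$-modules $\varphi: K_1 \lra P$ with $1 \longmapsto e$. We have $H^0\RHom_{\Lambda}(K_1, R) = R$ by evaluation at $1$, so $q_U \varphi$ is the augmentation. By Lemma \ref{lemkoszul} (2), the composition
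\begin{equation}\label{eqfactor}
K_m \lra K_1^{\otimes_{\Lambda} m} \xrightarrow{\varphi^{\otimes m}} P^{\otimes_{\Lambda} m} \xrightarrow{q_U^{\otimes m}} R
\end{equation}
is the augmentation as well.

Let $A$ be a model of $\ccc$ over $U$, put $N = \CC(A/k)$, and choose $a$ with $N \in D^{\leq a}$. By (H1), the restriction of $\rho_m$ to $U$ is $N \otimes_{\Lambda} q_U^{\otimes m}$. Hence, by \eqref{eqfactor}, the map
$$(N \otimes_{\Lambda} R)^{\vee} \lra (N \otimes_{\Lambda} K_m)^{\vee}$$
factors through $\rho_m^{\vee}$. By Lemma \ref{lemkoszul} (1), its homotopy fiber lies in $D^{\geq 2m+2-a}$. It is thus injective on $H^i$ for $i < 2m+2-a$, and the same follows for $\rho_m^{\vee}$.
\end{proof}

\begin{remark}
In terms of Hodge theory, the proposition reflects the fact that the derivatives of order at most $m$ of a holomorphic volume form on the fibers of $Y^m$ are linearly independent.
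\end{remark}

\subsection{The global argument}\label{parglobal}

\begin{proposition}\label{propglobal}
Suppose $\lambda$ is ample and $Y$ is variable at $x$. Let $i$ be an integer such that $\ttt^{i-2} = 0$. Then the stalk $\ttt^i_x$ vanishes.
\end{proposition}

\begin{proof}
Suppose $\ttt^i_x \neq 0$. The kernel of $\ttt^i \lra \hhh^i$ consists locally of the torsion sections of the form $uy$. For such a section, $y$ lies in $\ttt^{i-2} = 0$. So $\ttt^i \lra \hhh^i$ is injective.

Choose $c \geq 1$ with $u^c\ttt^i = 0$, and let $a$ be as in Proposition \ref{proplocal}. Put $L = \lambda^m \otimes \omega_S$. Since $\lambda$ is ample and $\mmm \in D^+_{\mathrm{coh}}(S)$, we can take $m$ so large that:
\begin{enumerate}
\item $i < 2m + 2 - a$;
\item $H^p(S, \mmm^j \otimes L) = 0$ for all $p > 0$ and all $j \leq i + 2c$;
\item $\ttt^i \otimes L$ has a global section $s$ with $s_x \neq 0$.
\end{enumerate}
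Consider $V = \RG(S, \hhh \otimes L)$, so that $V^{hS^1} = \RG(S, \mmm \otimes L)$. By (2), the edge maps $H^j(V^{hS^1}) \lra H^0(S, \mmm^j \otimes L)$ are bijective for $j \leq i + 2c$. Hence $s$ lifts to a class $\tilde{s} \in H^i(V^{hS^1})$ with $u^c\tilde{s} = 0$. Let $\bar{s}$ be its image in $H^i(V)$. By the first paragraph, the section of $\hhh^i \otimes L$ defined by $\bar{s}$ has a nonzero germ at $x$.

For $F \in D_{\mathrm{qc}}(S)$, Serre duality gives a natural isomorphism between the $k$-linear dual $\RG(S,F)^{\ast}$ and $\RHom_S(F, \omega_S[d])$. For $F = \CCs(\ccc/S) \otimes \lambda^{-m}$ it is equivariant, because the circle acts $\ooo_S$-linearly on $F$. By (H2), the $k$-linear dual of $\RG(\rho_m)$ is therefore, up to shift, an equivariant map
$$\psi: V \lra W = \CC(\ccc_{Y^m}/k)^{\ast}[-mg-d].$$
After forgetting the circle actions, Serre duality identifies $W$ with $\RG(S, \qqq_m \otimes \omega_S)$ and $\psi$ with $\RG(\rho_m^{\vee} \otimes \omega_S)$.

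By Kaledin's theorem, $W$ degenerates. The class $\psi^{hS^1}(\tilde{s})$ is killed by $u^c$, so it is zero, and hence $\psi(\bar{s}) = 0$. On the other hand, by (1) and Proposition \ref{proplocal}, the class $\psi(\bar{s})$ has a nonzero germ at $x$ in the $i$-th cohomology sheaf of $\qqq_m \otimes \omega_S$. This is a contradiction.
\end{proof}

Let $\mathcal{A}_g$ denote the moduli space of principally polarized abelian varieties of dimension $g$ with level $3$ structure. We recall the following from \cite[Chapters III--V]{FC}. The space $\mathcal{A}_g$ is smooth of dimension $g(g+1)/2$, and it carries a universal abelian scheme which is variable at every point. The Hodge line bundle extends to an ample line bundle on the projective minimal compactification, whose boundary has codimension $g$.

\begin{corollary}\label{corunc}
If $S$ admits an unramified morphism to some $\mathcal{A}_g$, then $\ttt^i = 0$ for all $i$, for every $S$-linear category which is smooth and proper over $k$.
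\end{corollary}

\begin{proof}
The morphism is finite, so the pullback of the universal abelian scheme has ample Hodge line bundle. It is also variable at every point. Since $\ttt^i = 0$ for $i \ll 0$, the claim follows from Proposition \ref{propglobal} by induction on $i$.
\end{proof}

\section{Degeneration}\label{pardeg}

On a base such as $\PP^d$, no abelian scheme is variable anywhere. In this section we remove this obstacle by passing to a finite cover, which is the only place where constructibility is used. We then reformulate the result in terms of Hochschild homology with support.

\subsection{Auxiliary covers}

\begin{lemma}\label{lemcover}
Let $x \in S$ be a closed point, and let $Z_{\alpha} \subseteq S$ be finitely many smooth locally closed subvarieties. There exist a smooth projective $S'$ and a finite flat morphism $\nu: S' \lra S$ transversal to all $Z_{\alpha}$, together with a point $x' \in \nu^{-1}(x)$ and an abelian scheme over $S'$ which is variable at $x'$ and has ample Hodge line bundle.
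\end{lemma}

\begin{proof}
Take $g = d+1$. A general complete intersection $S_0$ of dimension $d$ in the minimal compactification of $\mathcal{A}_g$ misses the boundary, and is smooth by Bertini's theorem. By linear projection, choose finite morphisms $f_0: S_0 \lra \PP^d$ and $f: S \lra \PP^d$, with $f$ \'etale at $x$. Both are flat and surjective.

For $\gamma \in \mathrm{PGL}_{d+1}$, let $S'$ be the fiber product of $f$ and $\gamma f_0$. By Kleiman's theorem \cite{kleiman}, for general $\gamma$ the scheme $S'$ and all the schemes $Z_{\alpha} \times_S S'$ are smooth of the expected dimension, or empty. Thus $\nu: S' \lra S$ is transversal to the $Z_{\alpha}$, and it is finite, flat and surjective. The projection $S' \lra S_0$ is finite, and it is \'etale at every point $x'$ above $x$. Replace $S'$ by its connected component containing $x'$, and pull back the universal abelian scheme.
\end{proof}

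\subsection{The degeneration theorem}

\begin{theorem}\label{thmmain}
Let $S$ be smooth and projective, and let $\ccc$ be a constructible $S$-linear category which is smooth and proper over $k$. For all $n$, the sequence of coherent sheaves
$$0 \lra \mmm^{n-2} \overset{u}{\lra} \mmm^n \lra \hhh^n \lra 0$$
is exact.
\end{theorem}

\begin{proof}
By \eqref{eqconnes}, we have to show that all $\ttt^i$ vanish. If not, let $i$ be minimal with $\ttt^i \neq 0$, and let $x$ be a closed point of its support. Apply Lemma \ref{lemcover} to $x$ and to the subvarieties from Definition \ref{defcons}. The category $\ccc_{S'}$ is smooth by constructibility, and proper by \S \ref{parlin}. Since $\nu$ is flat, Proposition \ref{propcoh} shows that the torsion sheaves associated to $\ccc_{S'}$ over $S'$ are the $\nu^{\ast}\ttt^j$. Now $\nu^{\ast}\ttt^{i-2} = 0$, while $\nu^{\ast}\ttt^i$ has a nonzero stalk at $x'$. This contradicts Proposition \ref{propglobal}.
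\end{proof}

Taking sections over an affine open yields Theorem \ref{thmintro}.

\subsection{Hochschild homology with support}
For a closed point $x \in S$, consider the local cohomology complex $\RG_x\CCs(\ccc/S)$, with its circle action.

\begin{corollary}\label{corsupp}
Under the hypotheses of Theorem \ref{thmmain}, the map from Hochschild to cyclic homology with support
$$H^{\ast}\big(\RG_x\CCs(\ccc/S)\big) \lra H^{\ast}\big((\RG_x\CCs(\ccc/S))_{hS^1}\big)$$
is injective.
\end{corollary}

\begin{proof}
By local duality, which applies since $\CCs(\ccc/S) \in D^-_{\mathrm{coh}}(S)$, the Matlis dual of this map is, up to a shift in degree, the map $\mmm^{\ast} \lra \hhh^{\ast}$ tensored with $\hat{\ooo}_{S,x}$. This is surjective by Theorem \ref{thmmain}.
\end{proof}

The following examples show that we can drop neither the support nor the smoothness of the total category.

\begin{example}\label{exdouble}
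Let $\ccc = \Perf(\PP^1)$ be linear over $S = \PP^1$ through $t = y^2$, and take $R = k[t]$ and $A = k[y]$. We have $HH_0(A/R) = A$, $HH_j(A/R) \cong k$ for odd $j > 0$, and the other groups vanish. Connes' operator sends $y$ to the generator $dy$ of $HH_1(A/R)$, so $\CC(A/R)$ does not degenerate. For the same reason $\CC(A/k)$ does not degenerate. On the other hand, $\Ext^1_R(k,R)$ shifts the torsion classes by one, and $HH^{\ast}(A/R, A^{\vee})$ is concentrated in even degrees.
\end{example}

\begin{example}
Let $A = R[\eta]/(\eta^2)$ with $\eta$ of degree zero. Then $\CC(A/R) = R \otimes_k \CC(k[\eta]/(\eta^2)/k)$, and Connes' operator sends $\eta$ to $d\eta \neq 0$. Here the conclusion of Theorem \ref{thmintro} fails.
\end{example}

\begin{remark}\label{remsaito}
For $\ccc = \Perf(X)$ and $f: X \lra S$, the complex $\CCs(\ccc/S)$ is the sum of the complexes $Rf_{\ast}\wedge^p\mathbb{L}_{X/S}[p]$. By Grothendieck duality, their duals are, up to shifts and a twist by $\omega_S$, the graded pieces of the filtered $D$-module direct image of $\omega_X$. This is the link with \cite{saito} mentioned in the introduction. It is not used in this paper.
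\end{remark}

\section{Deformations of Calabi-Yau families}\label{pardef}

In this section we combine Theorem \ref{thmmain} with noncommutative Cartan calculus. The usual argument lets the Hochschild cochains act on the negative cyclic complex. That complex need not degenerate in our situation, and we use its $R$-linear dual instead.

\subsection{Cartan homotopies}\label{parcartan}
Let $A$ be a model of $\ccc$ over $\Spec R$. Let $\GGG$ be its normalized $R$-linear Hochschild cochain complex, shifted by one so that it is a dg Lie algebra with differential $\delta$. Let $(C, b, B)$ be the normalized mixed complex of $R$-linear Hochschild chains. For a cochain $D$, let $i_D$ denote the cap product on $C$. We need the following theorem of Tsygan \cite{tsygan}, see also \cite{DTT}.

\begin{theorem}[Tsygan]\label{thmtsygan}
Let $\epsilon$ have degree one and $\epsilon^2 = 0$. There is a $k[u]$-linear $L_{\infty}$-morphism
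$$\big(\GGG[\epsilon][u], \ \delta + u\,\partial/\partial\epsilon\big) \lra \big(\End_R(C)[[u]], \ [b + uB, -]\big)$$
whose linear term sends $\epsilon D$ to an operator which is congruent to $\pm i_D$ modulo $u$.
\end{theorem}

A dg Lie algebra is \emph{homotopy abelian} if it is quasi-isomorphic to one with zero bracket. We will use two criteria:
\begin{enumerate}
\item[(A1)] If a morphism of dg Lie algebras is injective on cohomology, then its homotopy fiber is homotopy abelian \cite[Lemma 2.1]{IM}.
\item[(A2)] If a dg Lie algebra admits an $L_{\infty}$-morphism to a homotopy abelian one which is injective on cohomology, then it is homotopy abelian \cite[Proposition 4.11]{KKP}.
\end{enumerate}

\subsection{Unobstructedness}

\begin{theorem}\label{thmbtt}
Let $\ccc$ be as in Theorem \ref{thmmain} or Corollary \ref{corunc}, and let $A$ be a model over $\Spec R$. Suppose there is an isomorphism $\tau: A \lra A^{\vee}[n]$ in the derived category of $A \otimes_R A\op$. Then $\GGG$ is homotopy abelian over $k$.
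\end{theorem}

\begin{proof}
Let $F = \Hom_R(C,R)[[u]]$ with the differential dual to $b + uB$, and put $V = F[u^{-1}]$. We have $H^{\ast}(F) = HC^{\ast}(A/R)$ and $H^{\ast}(F/uF) = HH^{\ast}(A/R, A^{\vee})$. Since $u$ is injective on $H^{\ast}(F)$, the following hold:
\begin{enumerate}
\item $H^{\ast}(F) \lra H^{\ast}(V)$ is injective;
\item $H^{\ast}(u^{-1}F/F) \lra H^{\ast}(V/F)$ is injective;
\item the class $\tau \in H^n(F/uF)$ lifts to a cocycle $\tilde{\tau} \in F$.
\end{enumerate}
Put $\mathfrak{e} = \End_k(V)$, and let $\mathfrak{p} \subseteq \mathfrak{e}$ be the dg Lie subalgebra of operators preserving $F$. By (1), $F$ is a direct summand of $V$ as a complex of vector spaces. Hence $\mathfrak{p} \lra \mathfrak{e}$ is injective on cohomology, and by (A1) its homotopy fiber $\mathfrak{f}$ is homotopy abelian.

Consider the dg Lie subalgebra $\HHH = \GGG \oplus u^{-1}\epsilon\GGG$ of $\GGG[\epsilon][u^{\pm 1}]$. It is the cone of the identity of $\GGG$, so it is acyclic. Transposing the action in Theorem \ref{thmtsygan} and inverting $u$, we obtain an $L_{\infty}$-morphism $\HHH \lra \mathfrak{e}$ whose restriction to $\GGG$ lands in $\mathfrak{p}$. In the Thom-Whitney model, homotopy fibers are functorial for such morphisms of pairs. The homotopy fiber of $\GGG \lra \HHH$ is quasi-isomorphic to $\GGG$, so we obtain an $L_{\infty}$-morphism $\GGG \lra \mathfrak{f}$.

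On cohomology, this morphism is induced by the map of complexes
$$\GGG[1] \cong \HHH/\GGG \lra \mathfrak{e}/\mathfrak{p} = \Hom_k(F, V/F).$$
Let $D \in \GGG$ be a cocycle. Evaluating its image at $\tilde{\tau}$ gives the cocycle
$$\pm u^{-1}\, \tau \circ i_D \in u^{-1}F/F \subseteq V/F.$$
In $HH^{\ast}(A/R, A^{\vee})$, the class of $\tau \circ i_D$ is up to sign the Yoneda product of $\tau$ and $D$. Since $\tau$ is an isomorphism, it is nonzero whenever $[D] \neq 0$. By (2), it stays nonzero in $H^{\ast}(V/F)$. Thus $\GGG \lra \mathfrak{f}$ is injective on cohomology, and we conclude by (A2).
\end{proof}

The Maurer-Cartan functor of a homotopy abelian dg Lie algebra is smooth. So every class in $HH^2(A/R)$ is tangent to a formal $R$-linear deformation of $A$ as a curved $A_{\infty}$-algebra. This completes the proof of Theorem \ref{thmintrobtt}.

\subsection{Examples}\label{parex}

\begin{example}
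Let $f: X \lra S$ be any morphism between smooth projective varieties, and let $U \subseteq S$ be an affine open such that $\omega_X \otimes f^{\ast}\omega_S^{-1}$ is trivial on $f^{-1}(U)$. The category $\Perf(X)$ is constructible by Proposition \ref{propcons} (2), and Grothendieck duality provides $\tau$. Hence the Hochschild complex of $f^{-1}(U)$ relative to $U$ is homotopy abelian. The morphism $f$ need not be flat, and its fibers may be reducible or non-reduced.
\end{example}

\begin{example}\label{exnccr}
Let $Z$ be a normal Gorenstein affine variety of dimension $d$ with finitely many singular points and with $\omega_Z \cong \ooo_Z$. Let $A = \End_Z(E)$ be a noncommutative crepant resolution \cite{vdb}, that is, $E$ is reflexive and nonzero, and $A$ is maximal Cohen-Macaulay of finite global dimension. Let $R = k[t_1, \dots, t_d] \subseteq \ooo(Z)$ be a Noether normalization. Then $A$ is finite projective over $R$, and the trace form gives $A \cong A^{\vee}$ as bimodules \cite{IR}. Moreover $E$ is locally free on the smooth locus of $Z$ \cite{AG}.

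After blowing up at infinity, we find a projective compactification $f: \bar{Z} \lra \PP^d$ of $Z \lra \mathbb{A}^d$ which is smooth along the boundary, and an extension $\bar{E}$ of $E$ which is locally free along the boundary. The category $\ccc$ of perfect complexes over $\mathcal{E}nd(\bar{E})$ is proper and $\PP^d$-linear. Over $\mathbb{A}^d$ it is $\Perf(A)$, which is smooth by \cite{ELS}. Away from the images of the singular points, it is the category of perfect complexes on a smooth variety. By Lemma \ref{lemsmooth} (1) and Proposition \ref{propcons}, $\ccc$ is smooth and constructible. By Theorem \ref{thmbtt}, the flat deformations of $A$ as an $R$-algebra are unobstructed.
\end{example}

\begin{remark}
The proof of Theorem \ref{thmmain} uses smoothness of a base change of $\ccc$ only for the covers of Lemma \ref{lemcover}. A Bertini theorem for smooth and proper dg categories along these covers would therefore make Theorems \ref{thmintro} and \ref{thmintrobtt} unconditional. Removing the projectivity of $S$ seems to require a different idea, as smooth dg categories need not have smooth compactifications \cite{efimov}.
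\end{remark}

\end{document}
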